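\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Overdetermined problems for singular and degenerate fully nonlinear operators with sign changing nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\An}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\maketitle

\begin{abstract}
We study positive solutions of $|\nabla u|^\alpha F(D^2u)+f(u)=0$, $\alpha>-1$, in a bounded $\C^2$ domain $\Omega$, with $u=0$ and $\partial_{\vec n}u=c$ on $\partial\Omega$. Here $F$ is a Pucci operator with arbitrary ellipticity constants, or any homogeneous rotation invariant uniformly elliptic operator. The constant $c$ may vanish and $f$ may change sign any number of times. Under a purely local condition on $f$ we prove that $\Omega$ is a ball. In particular $\Omega$ is a ball and $u$ is radial for every locally Lipschitz $f$ when $\alpha\le0$, and, for all $\alpha$, whenever $f=|g|^\alpha g$ with $g$ locally Lipschitz. For the symmetry of $u$, both the range $\alpha\le 0$ and the order $1+\alpha$ required at the zeros of $f$ are optimal.
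\end{abstract}

\section{Introduction}
The purpose of this paper is to prove Serrin's symmetry theorem for the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
|\nabla u|^\alpha F(D^2u)+f(u)=0&\mbox{in }\Omega,\\
u=0&\mbox{on }\partial\Omega,\\
\partial_{\vec n}u=c&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
with no assumption on the sign of $f$. The model operators are the Pucci operators $F=\M^\pm_{a,A}$, for any $0<a\le A$. For instance, when $-1<\alpha\le0$ and $f$ is any locally Lipschitz function, the existence of a positive viscosity solution implies that
$$\Omega\ \mbox{is a ball and}\ u\ \mbox{is radial and decreasing.}$$

For the Laplacian this is the theorem of Serrin \cite{Se}. Birindelli and Demengel \cite{BD} treated (\ref{P}) for Pucci operators with $a$ close to $A$, in three cases. In two of them $\alpha$ is arbitrary and $f$ satisfies a global monotonicity condition, which provides a comparison principle in every subdomain. In the third, $f$ is Lipschitz but $\alpha=0$. For $\alpha=0$, Silvestre and Sirakov \cite{SS} treated $\C^1$ operators and, when $f(0)\ge0$, Pucci operators in planar or strictly convex domains. Very recently Sirakov \cite{Si} settled the case $\alpha=0$ for all Pucci operators and all locally Lipschitz $f$. His result also covers $\C^2(\overline\Omega)$ solutions of nonhomogeneous uniformly elliptic equations, which we do not consider.

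When $\alpha\ne0$ there is a further obstacle, inside the domain. The equation degenerates at the critical points of $u$, and the usual comparison principles no longer allow a moving plane to cross them. For the $p$-Laplacian, where $p=\alpha+2$, this was overcome by Damascelli and Pacella \cite{DP,DP2} for $p<2$ with integral estimates, and by Brock \cite{Br,Br2} with continuous Steiner symmetrization. Both methods need the divergence structure. As far as we know, no result for general sign changing $f$ has been published for (\ref{P}) with $\alpha\neq0$, even when $F$ is the trace.

Our main tool is Proposition \ref{key}, which replaces the Hopf lemma at a critical point. We move the planes from all directions at once, until they are tangent to a common ball. Slightly tilted planes then bound the difference between $u$ and its reflection from below, in terms of the size of $u$ itself. Near a zero of $f$ of order $1+\alpha$ this bound dominates the errors caused by the degeneracy, however fast $u$ approaches its critical value. The other critical levels are crossed by means of a weak comparison principle.

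Several ideas come from earlier work. Planes are moved and rotated simultaneously in \cite{DP}. Symmetric cores appear in \cite{Br,DFM}, and local inversion is used in \cite{DFM} to handle continuous nonlinearities. The replacement of Serrin's corner lemma by a hodograph transform is due to Sirakov \cite{Si}. To use it without second derivatives we add a conformal correction in the spirit of Caffarelli \cite{Ca}. We also repeatedly study a maximum as a function of a translation parameter, as in Barles and Busca \cite{BB}.

Section 2 contains the statements, an example showing their sharpness, and a case which we leave open. In Section 3 we recall known facts and prove two comparison principles. Section 4 contains the moving plane argument and the proof of Proposition \ref{key}.

\section{The main result}
Throughout, $N\ge2$, $\Omega\subset\R^N$ is a bounded $\C^2$ domain with outer normal $\vec n$, $\alpha>-1$ and $0<a\le A$. We write $\M^+(X)=A\,{\rm tr}X^+-a\,{\rm tr}X^-$ and $\M^-(X)=-\M^+(-X)$. We assume that
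$$\M^-(X-Y)\le F(X)-F(Y)\le\M^+(X-Y),\qquad F(tO^TXO)=tF(X)$$
for all symmetric $X,Y$, all $t\ge0$ and all orthogonal $O$. No convexity or differentiability of $F$ is required. We state the results for positive solutions; negative ones are handled by passing to $-u$.

The function $f$ is continuous on $[0,\infty)$. We call a level $t_0\ge0$ \emph{admissible} if it is of one of the following types.
\begin{itemize}
\item[{\bf Type 1}] $f(t_0)\ne0$, and $f(t)-Lt$ is nonincreasing near $t_0$ for some $L$.
\item[{\bf Type 2}] $|f(t)|\le L|t-t_0|^{1+\alpha}$ near $t_0$ for some $L$. We then call $t_0$ a \emph{flat zero}.
\item[{\bf Type 3}] $f(t_0)=0$, and $f$ is nonincreasing near $t_0$.
\end{itemize}

\begin{theo}\label{main}
Suppose that every positive level is admissible, and that $0$ is admissible if $c=0$. If (\ref{P}) has a viscosity solution $u\in\C(\overline\Omega)$, positive in $\Omega$, then $\Omega$ is a ball. Moreover:
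\begin{itemize}
\item[(i)] There are a radial nonincreasing solution $\bar u$ and a possibly empty family of disjoint balls $B_i$ such that $u=\bar u$ outside $\bigcup B_i$ and $u>\bar u\equiv t_i$ in $B_i$. Each $t_i$ is a zero of $f$ which is not flat, and $f$ is positive somewhere in $(t_i,\max u]$.
\item[(ii)] If all positive zeros of $f$ are flat, then $u$ is radial and $\partial_ru<0$ in $\Omega$ except at the centre.
\end{itemize}
\end{theo}

The Neumann condition makes sense because $u\in\C^1(\overline\Omega)$, see Proposition \ref{reg}. The same proof gives a theorem of Gidas--Ni--Nirenberg type \cite{GNN}, due to Da Lio and Sirakov \cite{DS} when $\alpha=0$ and $f$ is Lipschitz.

\begin{theo}\label{ball}
Let $\Omega$ be a ball and let $u\in\C(\overline\Omega)$ be a positive solution of the first two lines of (\ref{P}). Suppose that every positive level is admissible, and that $0$ is admissible if $\nabla u$ vanishes somewhere on $\partial\Omega$. Then (i) and (ii) hold.
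\end{theo}

In both situations of the next corollary every level is of Type 1 or 2.

\begin{cor}\label{lip}
Suppose that either $\alpha\le0$ and $f$ is locally Lipschitz on $[0,\infty)$, or $\alpha>-1$ and $f=|g|^\alpha g$ with $g$ locally Lipschitz on $[0,\infty)$. If (\ref{P}) has a positive solution $u$, then $\Omega$ is a ball and $u$ is radial and decreasing.
\end{cor}

\begin{rema}\rm
Theorem \ref{main} contains the three cases of \cite{BD}, for all $a\le A$. Their third case is in Corollary \ref{lip}. In their first case $f$ is nonincreasing, so all levels are admissible and the family in (i) is empty.

In their second case $f=h-g$, where $h,g\ge0$ are nondecreasing, $h/t^{1+\alpha}$ is nonincreasing, $g/t^b$ is nondecreasing for some $b>1+\alpha$, and $g>0$ or $g\equiv0$. The upper right derivative of $f$ is at most $((1+\alpha)h-bg)/t$. This is locally bounded, and it is negative near a positive zero of $f$ unless $f\equiv0$. So positive levels are admissible. Since $f/t^{1+\alpha}$ is nonincreasing, $c<0$ by Proposition \ref{hopf}, and the family in (i) is again empty.
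\end{rema}

\begin{rema}[Sharpness]\rm
The exponent $1+\alpha$ in (ii) cannot be replaced by any $\gamma\in(0,1+\alpha)$. We adapt the classical example of a bump on a plateau \cite{GNN}. Let $m=(2+\alpha)/(1+\alpha-\gamma)>1$, and let $q_*<0$ be the only zero of $G(q)=F(-{\rm diag}(q,1,\dots,1))$. Choose a smooth function $q$ on $(0,1)$, equal to $1/(1+\alpha)$ near $0$ and to $-(m-1)r/(1-r)$ near $1$, such that $q-q_*$ has a single zero, of infinite order. Let $\phi'<0$ solve $r\phi''=q\phi'$ on $(0,1)$, with $\phi=0$ on $[1,\infty)$. For $0<|x_0|<2$ put
$$u(x)=1-(|x|-3)_+^m+\phi(|x-x_0|),\qquad |x|<4.$$
Then $u$ is not radial, and it solves (\ref{P}) with $f$ defined by the equation and $f(1)=0$. On the bump, $f(u)=-|\phi'|^{1+\alpha}G(q)/r$. This is constant near $r=0$ and has one zero in $(0,1)$, of infinite order. On either side of $t=1$, $|f(t)|$ equals $|t-1|^\gamma$ times a positive Lipschitz function of $|t-1|^{1/m}$. Elsewhere $f$ is locally Lipschitz, and it has no further zero.

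For $\alpha>0$ we may take $\gamma=1$, and then $f$ is Lipschitz. Hence solutions are radial for all Lipschitz $f$ \emph{if and only if} $\alpha\le0$.
\end{rema}

\begin{rema}\rm
For $\alpha>0$ one may still ask whether $\Omega$ is a ball for every Lipschitz $f$. We do not settle this. For example, a simple zero with $f'(t_0)>0$ is not admissible when $\alpha>0$.
\end{rema}

\section{Preliminary results: regularity and comparison principles}
We use the notion of solution of \cite{BD}.

\begin{defi}\label{def}
Let $g$ be continuous. A continuous function $u$ is a solution of $|\nabla u|^\alpha F(D^2u)+g(x)=0$ if the following two conditions hold.
\begin{itemize}
\item $g=0$ on every ball on which $u$ is constant.
\item If $\varphi\in\C^2$, $\nabla\varphi(x)\ne0$ and $u-\varphi$ has a local maximum (resp.\ minimum) at $x$, then $|\nabla\varphi|^\alpha F(D^2\varphi)+g\ge0$ (resp.\ $\le0$) at $x$.
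\end{itemize}
\end{defi}
Unless otherwise stated, ``solution'' refers to $g=f(u)$.

\begin{prop}[\cite{BD10,IS,BD14,BBLL}]\label{reg}
There is $\beta\in(0,1)$ such that bounded solutions in $B_2$, with $g$ bounded, satisfy
$$\|u\|_{\C^{1,\beta}(B_{3/2})}\le C\big(\|u\|_\infty+\|g\|_\infty^{1/(1+\alpha)}\big),$$
and such that solutions $u\in\C(\overline\Omega)$ which vanish on $\partial\Omega$, with $g\in\C(\overline\Omega)$, belong to $\C^{1,\beta}(\overline\Omega)$.
\end{prop}

In the open set $\{\nabla u\ne0\}$ we thus have $F(D^2u)=-g|\nabla u|^{-\alpha}$ in the usual viscosity sense. We use freely the standard theory \cite{CC,CIL}. In particular, $F(D^2u)\ge k_1$ and $F(D^2v)\le k_2$ imply $\M^-(D^2(v-u))\le k_2-k_1$.

To an annulus $\An=\{r'\le|x-y|\le r\}$ we associate the barrier
\begin{equation}\label{bar}
\varphi(x)=(r')^m\big(|x-y|^{-m}-r^{-m}\big),\qquad a(m+1)>A(N-1).
\end{equation}
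In $\An$ it satisfies $0\le\varphi<1$, $\nabla\varphi\ne0$ and $\M^-(D^2\varphi)>0$. When $y=n$ is a unit vector, $r=1$ and $r'=1/4$, we write $\An_n$ and $\varphi_n$. Since $\varphi_n$ grows linearly from the outer sphere, for every $\eps>0$ there is $\mu\in(0,1/2)$ with
\begin{equation}\label{mu}
\varphi_n\ge2\mu^{1+\eps}\quad\mbox{in }B_{\mu/4}(\mu n).
\end{equation}

\begin{prop}[Hopf lemma, see \cite{BDW}]\label{hopf}
Let $u$ be a solution in a connected open set. Suppose that $u\ge t$ and $f(s)\ge-L(s-t)^{1+\alpha}$ for $s\ge t$ near $t$, or that $u\le t$ and $f(s)\le L(t-s)^{1+\alpha}$ for $s\le t$ near $t$. Then either $u\equiv t$ or $u\ne t$ everywhere. In the latter case $\nabla u\ne0$ at each boundary point which has an interior ball and at which $u$ is $\C^1$ and equal to $t$.
\end{prop}
Indeed, for $m$ large every positive multiple $\psi$ of (\ref{bar}) satisfies $|\nabla\psi|^\alpha\M^-(D^2\psi)>L\psi^{1+\alpha}$, and Hopf's argument applies.

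We now state our two comparison principles. The first one is used near critical points.

\begin{prop}\label{weak}
Let $\Theta\subset[0,\infty)$ be a compact set of levels of Type 1 or 3, containing finitely many zeros of $f$. If $0\in\Theta$, suppose that $f<0$ on some interval $(0,t_*)$. Then there is $\delta>0$ for which the following situation is impossible: $D\neq\emptyset$ is bounded and open; $u,v\in\C(\R^N)\cap\C^1(D)$ are nonnegative, and each is a solution in the part of $D$ where it is positive; $u=v$ on $\partial D$; and
$$0<u-v<\delta,\qquad{\rm dist}(u,\Theta)<\delta,\qquad|\nabla u|<\delta\qquad\mbox{in }D.$$
\end{prop}

The second one is used at noncritical points, including corners, and needs only the continuity of $f$.

\begin{prop}\label{strong}
Let $u,v$ be $\C^{1,\beta}$ near $0$, each of them a solution where it is positive, with $u(0)=v(0)=t_0\ge0$ and $\nabla u(0)=\nabla v(0)=p_0e_N$, $p_0>0$. If $t_0=0$, suppose that $|\nabla u|=p_0$ on $\{u=0\}$ and $|\nabla v|=p_0$ on $\{v=0\}$. Let $H$ be $\R^N$ or $\{x_1>0\}$. If $u\le v$ in $H\cap\{u>0\}$ near $0$, then $u=v$ in $H\cap\{u>0\}$ near $0$.
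\end{prop}

\noindent{\em Proof of Proposition \ref{weak}.}
We first construct a change of unknown. Around the zeros $t_i\in\Theta$ choose small disjoint intervals $J_i$ on which $f$ is nonincreasing. By a partition of unity there is a smooth function $\chi$ with $\chi(t)=t_i-t$ on $J_i$ and $\chi f>0$ on $\Theta\setminus\{t_i\}_i$. Put
$$\omega(t)=\exp\Big(K\int_0^t\chi\Big),\qquad \tilde f=f/\omega^{1+\alpha}.$$
The upper right derivative of $\tilde f$ is $\omega^{-1-\alpha}(D^+f-(1+\alpha)K\chi f)$, and $\omega''(t_i)<0$. Hence, for $K$ large, $\Theta$ is covered by finitely many bounded intervals, open in $[0,\infty)$, on each of which one of the following holds:
\begin{itemize}
\item[(a)] $f$ has no zero, and $\tilde f(t)-\tilde f(s)\ge c_0(s-t)$ for $s>t$, with $c_0>0$;
\item[(b)] $f$ and $\tilde f$ are nonincreasing, and $\omega''<0$.
\end{itemize}
Take $\delta$ so small that any $s,t\geq0$ with ${\rm dist}(s,\Theta)<\delta$ and $|s-t|<\delta$ lie in one such interval, and that $A\delta^{2+\alpha}|\omega''|<c_0$ on these intervals. Require also $\delta<t_*$ if $0\in\Theta$, and $2\delta<\min\Theta$ otherwise.

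Suppose that $u,v,D$ are as in the statement. Let $\theta'=1/\omega$, $U=\theta(u)$ and $V=\theta(v)$. Where $\nabla u\ne0$,
$$|\nabla U|^\alpha F\big(D^2U+\omega'(u)\nabla U\otimes\nabla U\big)+\tilde f(u)=0,$$
and likewise for $V$. Set $m(\xi)=\max_{x\in\overline D}\,(U(x+\xi)-V(x))$. For small $\xi$ every maximum point $x$ is close to a maximum point for $\xi=0$. So $x$ lies in a fixed compact subset of $D$, and $s=u(x+\xi)$, $t=v(x)$ satisfy $0<s-t<\delta$.

Let $p=\nabla U(x+\xi)=\nabla V(x)$, so that $|p|<\delta/\omega(s)$. Decreasing $\delta$, we may assume $A|p|^{2+\alpha}|\omega''|<c_0$ on our intervals. If $p\ne0$, then $t>0$ and the theorem of sums \cite{CIL} gives
$$\tilde f(t)-\tilde f(s)\le|p|^\alpha\M^+\big((\omega'(s)-\omega'(t))\,p\otimes p\big).$$
This contradicts both (a) and (b). So $p=0$. The function $m$ is Lipschitz near $0$, and its gradient equals $p$ wherever it exists. Therefore $m$ is constant near $0$.

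Now let $x$ be a maximum point for $\xi=0$. For small $\xi$, both $U(x+\xi)-V(x)$ and $U(x)-V(x-\xi)$ are at most $m(0)$. Thus $u$ has a local maximum $s$ and $v$ a local minimum $t$ at $x$. If $f(s)<0$, then $u$ is constant near $x$ by Proposition \ref{hopf}, against Definition \ref{def}. So $f(s)\ge0$. By the choice of $\delta$ this forces $t>0$, and then $f(t)\le0$ in the same way. We are therefore in case (b), and $f=0$ on $[t,s]$. By Proposition \ref{hopf}, $u$ and $v$ are constant near $x$. The set of maximum points is then nonempty, compact and open in $\R^N$, which is absurd. \hfill$\Box$

\bigskip
\noindent{\em Proof of Proposition \ref{strong}.}
Dividing $u$ and $v$ by $p_0$ and changing $f$, we may assume $p_0=1$. Define $X_u(x',t)$ by $u(x',X_u(x',t))=t_0+t$, and $X_v$ similarly. Let $E=B_r$ if $t_0>0$, and $E=B_r\cap\{t\ge0\}$ if $t_0=0$. Given $\delta>0$, for $r$ small both functions satisfy $|\nabla X-e_N|\le\delta$ in $E$. We know that $Z=X_u-X_v\ge0$ in $E\cap H$, and we must show that $Z=0$ there near $0$.

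For $p$ near $e_N$ let $g(p)=(-p',1)/p_N$ and $b(p)=p_N|g(p)|^{-\alpha}$, and let $J(p)$ be the matrix with rows $e_1,\dots,e_{N-1},g(p)$. For smooth functions $\nabla u=g(\nabla X)$ and $D^2u=-J^TD^2X\,J/\partial_tX$. Applying this to test functions, we see that $X_u$ and $X_v$ are viscosity solutions of
\begin{equation}\label{hod}
F^*\big(J(\nabla X)^TD^2X\,J(\nabla X)\big)=f(t_0+t)\,b(\nabla X),\qquad F^*(M):=-F(-M),
\end{equation}
in the interior of $E$. If $t_0=0$ they also satisfy
\begin{equation}\label{neu}
\partial_tX=\sqrt{1+|\nabla'X|^2}\quad\mbox{on }\{t=0\}.
\end{equation}
Fix $\eps\in(0,\beta)$, take $\mu$ from (\ref{mu}) and put $\vartheta=\mu^{1+\eps}$.

\medskip
{\bf Claim.} {\em For $r$ small the following holds. Let $z,\,z+\rho n\in E$, with $|n|=1$, $\overline B_{3\rho}(z)\subset B_r$ and $Z(z)=0$. If $Z\ge0$ in $E\cap B_\rho(z+\rho n)$ and $Z\ge h>0$ in $E\cap B_{\rho/4}(z+\rho n)$, then $Z(\eta)\ge h\,(\varphi_n(\frac{\eta-z}\rho)-\vartheta)$ in $E\cap(z+\rho\An_n)$.}

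\medskip
Note that $h\le2\delta\rho$. Let
$$\psi(\eta)=h\,\varphi_n\Big(\frac{\eta-z}\rho\Big)+\frac{\vartheta h}{8\rho}(\eta_N-z_N).$$
If the claim fails, the minimum of $Z-\psi$ on $E\cap(z+\rho\An_n)$ is less than $-3\vartheta h/4$, whereas $Z-\psi\ge-\vartheta h/4$ on the two spheres. Let $(\eta,\zeta)$ minimize
$$X_u(\eta)-X_v(\zeta)-\psi(\eta)+\tfrac12Q(\eta-\zeta),\qquad Q(\xi)=\frac{|\xi'|^2}{Kh}+j\xi_N^2,$$
over $\eta\in E\cap(z+\rho\An_n)$ and $\zeta\in E\cap\overline B_{3\rho}(z)$. We shall fix $K$ large, then $\delta$ small with $K\delta^2<\vartheta/8$, then $r$ small; below, $o(1)$ refers to $j\to\infty$.

We have $|X_v(\eta)-X_v(\zeta)|\le\delta|\eta'-\zeta'|+2|\eta_N-\zeta_N|$. Comparison with the diagonal gives
$$\eta_N-\zeta_N=o(1),\qquad|\eta'-\zeta'|\le2K\delta h+o(1),$$
$$(Z-\psi)(\eta)\le\min(Z-\psi)+\tfrac12K\delta^2h+o(1).$$
So $\eta$ is not on the two spheres, and $\zeta\in B_{3\rho}(z)$. Put $p=\nabla X_u(\eta)$ and $q=\nabla X_v(\zeta)$. Then $p'-q'=\nabla'\psi(\eta)$.

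Suppose that $t_0=0$. If $\zeta_N=0$, minimality gives $-q_N-j\eta_N\ge0$, which is false. So $\zeta_N>0$ and $q_N=j(\zeta_N-\eta_N)$. If $\eta_N=0$, minimality gives $p_N-q_N\ge\partial_t\psi(\eta)\ge\vartheta h/(8\rho)$, because the centre $z+\rho n$ lies in $\{t\ge0\}$. But (\ref{neu}) gives $p_N-q_N\le\delta|p'-q'|+o(1)\le C\delta h/\rho+o(1)$, a contradiction for $\delta$ small.

Thus in all cases both points are interior and $|p-q|=|\nabla\psi(\eta)|\le Ch/\rho$. By the theorem of sums there are matrices $M,M'$ such that $(q,M)$ is a limiting superjet of $X_v$ at $\zeta$, $(p,M'+D^2\psi)$ is a limiting subjet of $X_u$ at $\eta$, and
$$M\xi\cdot\xi-M'\tilde\xi\cdot\tilde\xi\le2Q(\xi-\tilde\xi)\qquad\mbox{for all }\xi,\tilde\xi .$$
Choose $T=\tau O$, with $\tau>0$ and $O$ orthogonal, such that $T^Tg(p)=g(q)$ and $|T-I|\le C|p-q|$. The vectors $\xi=J(q)y$ and $\tilde\xi=J(p)Ty$ have the same last component, so the term containing $j$ vanishes and
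$$J(q)^TMJ(q)\le T^TJ(p)^TM'J(p)\,T+\frac{Ch}{K\rho^2}I.$$
For $\delta$ small, $\M^-(J(p)^TD^2\psi\,J(p))\ge c_0h/\rho^2$. From (\ref{hod}) and $F^*(T^TYT)=\tau^2F^*(Y)$ we obtain
$$\tau^2\frac{c_0h}{\rho^2}\le\tau^2f(t_0+\eta_N)b(p)-f(t_0+\zeta_N)b(q)+\frac{Ch}{K\rho^2}\le\frac{Ch}\rho+\frac{Ch}{K\rho^2}+o(1).$$
This is false for $K$ large and $r$ small, and the claim is proved.

Suppose now that $Z(z)=0$ and $Z>0$ in $E\cap B_\rho(z+\rho n)$, with $z,\rho,n$ as in the claim. By (\ref{mu}) we may apply the claim successively to $(\mu^i\rho,\mu^{i(1+\eps)}h)$, and we get $Z(z+\mu^i\rho n)\ge\mu^{i(1+\eps)}h$ for all $i$. Since $Z\in\C^{1,\beta}$ and $\eps<\beta$, it follows that $\nabla Z(z)\ne0$.

On the other hand $\nabla Z=0$ at every zero of $Z$ in $E\cap H$; on $\{t=0\}$ this follows from (\ref{neu}). The usual touching ball argument therefore shows that either $Z\equiv0$ or $Z>0$ in $E\cap H$. The second alternative is impossible if $H=\R^N$, since $Z(0)=0$. If $H=\{x_1>0\}$, it is excluded by taking $z=0$ and $n=e_1$, since $\nabla Z(0)=0$. \hfill$\Box$

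\section{Proofs of the main results}
The moving plane argument rests on the following result.

\begin{prop}\label{key}
Let $R>0$ and let $u$ be a solution near $0$ such that $\nabla u(0)=0$ and $u(0)>0$ is a flat zero of $f$. Suppose that $u(x)\le u(x^*)$ whenever $x$ and $x^*$ are close to $0$ and are mirror images in a hyperplane which separates $x$ from the open ball $B_R(-Re_1)$. Then $u$ is constant near $0$.
\end{prop}
We first deduce the theorems from it.

\bigskip
\noindent{\bf Proof of Theorems \ref{main} and \ref{ball}.}
If $\nabla u$ vanishes somewhere on $\partial\Omega$, Proposition \ref{hopf} shows that $f(0)\le0$ and that $0$ is not a flat zero. As $0$ is then admissible,
\begin{equation}\label{neg}
f<0\ \mbox{on some interval }(0,t_*)\quad\mbox{if $\nabla u$ vanishes somewhere on }\partial\Omega.
\end{equation}

{\bf Step 1: removal of the cores.}
Call \emph{core} an open ball $B$ with $\overline B\subset\Omega$ such that, for some zero $t$ of $f$, we have $u>t$ in $B$, and $u=t$, $\nabla u=0$ on $\partial B$. The levels of the cores are bounded away from $0$. This is clear if $\nabla u\ne0$ on $\partial\Omega$, and follows from (\ref{neg}) otherwise. A core is a component of $\{u>t\}$, so two cores are nested or disjoint, and the union of a chain of cores is a core. Hence each core lies in a maximal one.

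Let $B_i$ be the maximal cores and $t_i$ their levels. Define $\bar u=t_i$ in $B_i$ and $\bar u=u$ elsewhere. The series $\sum(u-t_i){\bf 1}_{B_i}$ converges in $\C^1$, so $\bar u\in\C^1(\overline\Omega)$. We have $\bar u=u$ near $\partial\Omega$ and near every point where $\nabla\bar u\ne0$. Since $f(t_i)=0$, $\bar u$ is a positive solution.

The function $\bar u$ has no core. Indeed, the boundary of such a core could not meet any $B_i$, and $u\ge\bar u$. So it would be a core of $u$, and $\bar u$ would be constant in it.

Proposition \ref{hopf}, applied on $\partial B_i$, shows that $t_i$ is not flat. Applied at a maximum point of $u$ in $B_i$, it shows that $f>0$ somewhere in $(t_i,\max u]$. For (i) it remains to prove that $\Omega$ is a ball and $\bar u$ is radial and nonincreasing. \emph{We may thus assume that $u$ has no core.}

Extend $u$ by $0$, and put the origin at the centre of the smallest ball containing $\Omega$. Let $\sigma_{e,\lambda}$ be the reflection in $\{x\cdot e=\lambda\}$, $|e|=1$. Call $(e,\lambda)$ \emph{good} if $u\le u\circ\sigma_{e,\lambda}$ in $\{x\cdot e>\lambda\}$. Let $R\ge0$ be the least number such that all pairs with $\lambda\ge R$ are good. Then $u$ is nonincreasing in the direction $e$ in $\{x\cdot e\ge R\}$, for every $e$. If $R=0$, then $u$ is radial and nonincreasing, and $\Omega=\{u>0\}$ is a ball.

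Suppose that $R>0$. There are pairs $(e_j,\lambda_j)\to(e,R)$ for which
$$D_j=\{x:\ x\cdot e_j>\lambda_j,\ u(x)>u(\sigma_{e_j,\lambda_j}x)\}\ne\emptyset.$$
Write $\sigma=\sigma_{e,R}$, $w=u\circ\sigma-u$ and $G=\{x\in\Omega:\ x\cdot e>R,\ \nabla u(x)\ne0\}$.

\medskip
{\bf Step 2: $w>0$ in $G$.}
Otherwise, by Proposition \ref{strong}, $w\equiv0$ in a component $G_0$ of $G$. Let $k=Re$ and $x\in G_0$. The function $e'\mapsto u(\sigma_{e',R}x)$ has a local minimum on the unit sphere at $e$. Differentiating, we get
$$\nabla u(\sigma x)\cdot\big((x\cdot\tau)e+(x\cdot e-R)\tau\big)=0\qquad\mbox{for all }\tau\perp e.$$
So $\nabla u(\sigma x)$ is parallel to $\sigma x-k$, and $\nabla u(x)$ is parallel to $x-k$. Hence in $G_0$ both $u$ and $|\nabla u|$ are locally constant along spheres centred at $k$. It follows that
$$G_0=\{r_1<|x-k|<r_2,\ x\cdot e>R\}.$$
As $w=0$ in $G_0$, $u$ is a decreasing function of $|x-k|$ in the whole annulus. Let $B=B_{r_2}(k)$ and let $t$ be the value of $u$ on $\partial B$.

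If $t=0$, then $\Omega\subset B$ by connectedness, and $\partial B\subset\partial\Omega$. This gives $k=0$, which is false. So $t>0$, and $\nabla u=0$ on $\partial B$. Monotonicity in the direction $e$ and $w\ge0$ give $u>t$ in $B$, so $f(t)\le0$ by Proposition \ref{hopf}. Monotonicity also gives $u\le t$ in a small ball externally tangent to $B$ at $k+r_2e$. So $f(t)<0$ is excluded by Proposition \ref{hopf} and Definition \ref{def}. Thus $B$ is a core, a contradiction.

\medskip
{\bf Step 3: the sets $D_j$ accumulate only at critical points.}
Let $\Gamma$ be the set of cluster points of sequences $x_j\in D_j$. It is a compact subset of $\overline\Omega\cap\{x\cdot e\ge R\}$, and $w=0$ on $\Gamma$. Suppose that $x\in\Gamma$ and $\nabla u(x)\ne0$. Near a noncritical boundary point, $u$ is the positive part of a $\C^{1,\beta}$ function, and we apply Proposition \ref{strong} to such extensions. By Step 2 there are two possibilities.

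\emph{(a) $x\cdot e=R$.} By monotonicity $\partial_eu(x)\le0$. If the inequality were strict, $u$ would be nonincreasing in the directions $e_j$ in a fixed neighbourhood of $x$, and $x$ would not belong to $\Gamma$. So $\partial_eu(x)=0$. In Theorem \ref{ball} this forces $x\in\Omega$, since $R>0$. Proposition \ref{strong} applies to $u$ and $u\circ\sigma$, with $H$ a half space.

\emph{(b) $x\cdot e>R$ and $x\in\partial\Omega$.} Near $x$ we have $\Omega\subset\sigma\Omega$, and $u(\sigma x)=0$, so $\sigma x\in\partial\Omega$. This is impossible in Theorem \ref{ball}. In Theorem \ref{main} the two domains have the same normal at $x$, and the Neumann condition gives $\nabla u(x)=\nabla(u\circ\sigma)(x)$. Proposition \ref{strong} applies with $H=\R^N$.

In both cases $w$ vanishes at some points of $G$, against Step 2. Hence $\nabla u=0$ on $\Gamma$.

\medskip
{\bf Step 4: conclusion.}
Let $\Theta=u(\Gamma)$. Suppose that $\Theta$ contains a flat zero $t$; then $t>0$ by the first paragraph of the proof. Take a critical point $z$ with $u(z)=t$ and $|z|$ maximal. Since $|z|\ge R$, Proposition \ref{key} applies at $z$ with the ball $B_{|z|}$. So $u$ is constant near $z$, which contradicts the choice of $z$.

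Thus all levels in $\Theta$ are of Type 1 or 3. Near a level of Type 3 the zeros of $f$ form an interval, whose interior points are flat. So the zeros in $\Theta$ are isolated from one another, and there are finitely many.

We apply Proposition \ref{weak}, using (\ref{neg}), to $u$, $v=u\circ\sigma_{e_j,\lambda_j}$ and $D_j$ with $j$ large. The smallness conditions follow from Step 3. We check that $v\in\C^1(D_j)$. If $0\notin\Theta$, or in Theorem \ref{ball}, $v>0$ in $D_j$. If $0\in\Theta$ in Theorem \ref{main}, then $c=0$ and $u\in\C^1(\R^N)$. We have reached a contradiction. So $R=0$, $\Omega$ is a ball, and (i) holds.

Under the assumption of (ii), $u=\bar u$. Let $t>0$ be the value of $u$ on a sphere $\{|x|=r\}$, $r>0$. Apply Proposition \ref{hopf} inside this sphere if $f(t)>0$, and outside it otherwise. In neither case can $u$ be constant there, so $\partial_ru<0$ on the sphere. \hfill$\Box$

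\bigskip
We turn to Proposition \ref{key}. Subtracting a constant, we assume from now on that
$$u(0)=0,\qquad\nabla u(0)=0,\qquad|f(u)|\le L|u|^{1+\alpha},$$
and, by contradiction, that $S(\rho):=\sup_{B_\rho}|u|>0$ for all $\rho>0$. All balls below lie in a small neighbourhood of $0$. For $\lambda\ge0$ let
$$w_\lambda(x)=u(2\lambda-x_1,x_2,\dots,x_N)-u(x).$$
Then $w_\lambda\ge0$ in $\{x_1\ge\lambda\}$, and $u$ is nonincreasing in $x_1$ in $\{x_1\ge0\}$. Put
$$\kappa=\frac{2+\alpha}{2+2\alpha^+},\qquad\alpha^+=\max(\alpha,0).$$
The argument depends on the inequality $\kappa>1/2$. We need three lemmas.

\begin{lemme}\label{app}
If $|u|\le\Sigma$ in $B_{2s}(y)$, then $|\nabla u|\le C\Sigma/s$ in $B_s(y)$, and there is a solution of $F(D^2\hat u)=0$ in $B_s(y)$ with $|u-\hat u|\le Cs^\kappa\Sigma$.
\end{lemme}

\begin{lemme}\label{har}
Let $y_1\ge\lambda\ge0$ and $\delta>0$. Suppose that $|u|\le\Sigma$ in $B_{14s}(y)$ and in its mirror image in $\{x_1=\lambda\}$. If $x\in\overline B_s(y)$ and $x_1\ge\lambda+\delta s$, then
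$$\sup_{B_s(y)}|w_\lambda|\le C_\delta\big(w_\lambda(x)+s^\kappa\Sigma\big).$$
\end{lemme}

\begin{lemme}\label{nondeg}
For each $\Lambda\ge4$ there is $C$ such that, for all small $\lambda>0$ and all $x\in B_{\Lambda\lambda}(\lambda e_1)$ with $x_1\ge2\lambda$,
$$\sqrt\lambda\;S\big((\Lambda-1)\lambda\big)+\sup_{B_{\Lambda\lambda}(\lambda e_1)}|w_\lambda|\le C\,w_\lambda(x).$$
\end{lemme}

We shall also use that
\begin{equation}\label{osc}
\sup_B|u|\le2\osc_{\partial B}u\qquad\mbox{for every small ball $B$ with }0\in\overline B.
\end{equation}
To see this, rescale $B=B_r(y)$ to $B_1$ and $u$ to a function $U$ with $\sup|U|=1$. The source term is then at most $Lr^{2+\alpha}$ in absolute value. In $B_1$ the function $\psi=(9-(x_1+2)^2)/32$ satisfies $0\le\psi\le1/4$, $\nabla\psi\ne0$ and $|\nabla\psi|^\alpha\M^+(D^2\psi)\le-c_0$. So for $r$ small, $\pm U-\psi$ have no interior maximum. As $U$ has a zero, $1\le\osc_{B_1}U\le\osc_{\partial B_1}U+1/2$.

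\bigskip
\noindent{\em Proof of Proposition \ref{key}.}
Fix $0<\eps<\min(\beta,1+\alpha,1/(1+\alpha))$. We shall show that $w_0(\rho e_1)\ge c_0\rho^{1+\eps}$ along a sequence $\rho\to0$. This contradicts $|u(x)|\le C|x|^{1+\beta}$.

\medskip
{\bf Step 1.} {\em There are $\rho_j\to0$, $c_0>0$ and a ball $B_*\Subset B_2\cap\{x_1>0\}$ such that $w_0\ge c_0\rho_jS(8\rho_j)$ in $\rho_jB_*$.}

Let $d(\lambda)=w_\lambda(2\lambda e_1)=-u(2\lambda e_1)$, which is positive by Lemma \ref{nondeg}. Since $u(2\lambda e_1)\le u(-2\lambda e_1)$, the same lemma gives
$$d(2\lambda)\le d(\lambda)+w_\lambda(4\lambda e_1)\le Cd(\lambda).$$
So $S(\rho)$ is bounded below by a power of $\rho$. Hence there are $\rho_j\to0$ with $S(8\rho_j)\le CS(\rho_j)$. By Proposition \ref{reg}, along a subsequence $u(\rho_j\,\cdot)/S(\rho_j)\to U$ in $\C^1(\overline B_2)$. By (\ref{osc}), $U$ is not constant on $\partial B_1$. If $U$ is not even in $x_1$, then $w_0\ge c_0S(\rho_j)$ in some $\rho_jB_*$ and we are done.

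If $U$ is even, it is not constant along all meridians of the hemisphere $\partial B_1\cap\{x_1>0\}$. So there are a unit vector $\tau\perp e_1$ and a ball $B_*$ such that
$$\nabla U\cdot Y>0\ \mbox{in }\overline{B_*},\qquad Y(x)=x_1\tau-(x\cdot\tau)e_1.$$
Let $x\in\rho_jB_*$ and $\theta=c_1\rho_j$. Reflect $x$ in $\{x_1=0\}$, and then in the hyperplane tangent to $B_R(-Re_1)$ with outer normal $e_1\cos\theta+\tau\sin\theta$. We obtain a point $\tilde x=x+2\theta Y(x)+O(\theta^2)$, which this hyperplane separates from the ball. By the hypothesis,
$$w_0(x)\ge u(\tilde x)-u(x)\ge S(\rho_j)\big(c_2\theta-C\theta^2/\rho_j\big),$$
with $c_2>0$ and $C$ independent of $c_1\le 1$. It suffices to take $c_1$ small.

\medskip
{\bf Step 2.} {\em Fix $\vartheta\in(0,1)$ and an annulus $\An\subset\overline B_3\cap\{x_1\ge0\}$, with barrier $\varphi$. If $\rho$ is small, $h\ge\rho^{1+\eps}S(8\rho)$ and $w_0(\rho\,\cdot)\ge h$ on the inner sphere, then $w_0(\rho\,\cdot)\ge h(\varphi-\vartheta)$ in $\An$.}

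Let $\Sigma=S(8\rho)$ and fix $\kappa'\in(1/2,\kappa)$. Suppose first that $h\ge\rho^{\kappa'}\Sigma$. By Lemma \ref{app}, in $B_{4\rho}$ the function $w_0$ differs by at most $C\rho^{\kappa-\kappa'}h$ from a function $\hat w$ with $\M^-(D^2\hat w)\le0$. The assertion follows by comparing $\hat w(\rho\,\cdot)$ with $h\varphi$.

Suppose now that $h<\rho^{\kappa'}\Sigma$. Let $U=u(\rho\,\cdot)/h$ and let $V$ be its reflection in $\{x_1=0\}$. In $B_4$ the source term for $U$ is at most $L\rho^{2+\alpha}(\Sigma/h)^{1+\alpha}$ in absolute value, and $|\nabla U|\le C\Sigma/h$. So in $B_4\cap\{|\nabla U|>1\}$,
\begin{equation}\label{fine}
|F(D^2U)|\le C\rho^{2+\alpha}(\Sigma/h)^{1+\alpha^+}\le C\rho^{2+\alpha-(1+\eps)(1+\alpha^+)},
\end{equation}
and this tends to $0$ with $\rho$ by the choice of $\eps$. The same holds for $V$. Put $C_\varphi=1+\max_\An|\nabla\varphi|$, $s_0=\vartheta/C_\varphi$, and
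$$m(s)=\min_{x\in\An}\big(V(x)-U(x+se_1)-\varphi(x)\big),\qquad0\le s\le s_0.$$
By monotonicity the function being minimized is nonnegative on $\partial\An$. So if $m(s)<0$, any minimum point $x$ is interior. If $|\nabla U(x+se_1)|>C_\varphi$, then also $|\nabla V(x)|>1$, and (\ref{fine}) contradicts $\min_\An\M^-(D^2\varphi)>0$. Therefore $m'\le C_\varphi$ almost everywhere in $\{m<0\}$. If $m(0)<-\vartheta$, it follows that $m(s_0)<0$.

However, Lemma \ref{nondeg} with $\lambda=s_0\rho/2$ and $\Lambda=1+16/s_0$ gives, for $x\in\An$ and $\rho$ small,
$$V(x)-U(x+s_0e_1)=\frac{w_\lambda(\rho x+2\lambda e_1)}h\ge\frac{c_0\sqrt\rho\,\Sigma}h\ge c_0\rho^{1/2-\kappa'}>1.$$
So $m(s_0)>0$. Hence $m(0)\ge-\vartheta$, as asserted.

\medskip
{\bf Step 3.} Start from Step 1 and apply Step 2 a fixed number of times, along a chain of overlapping balls from $B_*$ to $B_1(e_1)$. For $\rho=\rho_j$ with $j$ large we get
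$$w_0\ge h:=c_3\,\rho\,S(8\rho)\quad\mbox{in }B_{\rho/4}(\rho e_1),$$
with $c_3>0$ independent of $j$. The lower bound on $h$ in Step 2 holds at each stage because $\rho_j^\eps\to0$. Fix such a $\rho$, and take $\mu$ from (\ref{mu}) and $\vartheta=\mu^{1+\eps}$. Since $S$ is nondecreasing, the condition $h\ge\rho^{1+\eps}S(8\rho)$ persists when $(\rho,h)$ is replaced by $(\mu\rho,\mu^{1+\eps}h)$. Iterating Step 2 with $\An_{e_1}$ gives $w_0(\mu^i\rho e_1)\ge\mu^{i(1+\eps)}h$ for all $i$. This is the required contradiction. \hfill$\Box$

\bigskip
\noindent{\em Proof of Lemma \ref{app}.}
The function $U=u(y+s\,\cdot)/\Sigma$ satisfies $|U|\le1$ in $B_2$, with source term at most $Ls^{2+\alpha}$ in absolute value. By Proposition \ref{reg}, $|\nabla U|\le C_1$ in $B_{3/2}$. Considering $\alpha\ge0$ and $\alpha<0$ separately, we find $\eta=Cs^{2\kappa}$ such that
$$|F(D^2U)|\le\eta\quad\mbox{in }B_{3/2}\cap\{|\nabla U|>\eta\}.$$
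Let $F(D^2\hat U)=0$ in $B_1$, with $\hat U=U$ on $\partial B_1$. Put $r=\sqrt\eta$, which is small, and
$$\psi=\hat U+2r(1-|x|^2),\qquad m(\xi)=\max_{\overline B_1}\big(U(\cdot+\xi)-\psi\big),\quad|\xi|\le r.$$
Suppose that $m(0)>2C_1r$. Then $m(\xi)>C_1r$, so every maximum point $x$ is interior. There $|\nabla U(x+\xi)|\le\eta$, since otherwise we would get $\M^+(-4rI)\ge-\eta$. So $m$ is $\eta$-Lipschitz.

Let $x_0$ be a maximum point for $\xi=0$. For $x\in\overline B_1\cap\partial B_r(x_0)$ we have $U(x_0)-\psi(x)\le m(x_0-x)\le m(0)+\eta r$, that is, $\psi(x)\ge\psi(x_0)-r^3$. For $x\in\partial B_1\cap\overline B_r(x_0)$ we have $\psi(x)=U(x)\ge U(x_0)-C_1r>\psi(x_0)$. Hence $\psi+2r|x-x_0|^2$ is strictly larger on the boundary of $B_1\cap B_r(x_0)$ than at $x_0$. But this function is the sum of $\hat U$ and an affine function, so it obeys the minimum principle.

This contradiction proves $U-\hat U\le Cr$. The bound for $\hat U-U$ is obtained in the same way. \hfill$\Box$

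\bigskip
\noindent{\em Proof of Lemma \ref{har}.}
If $y_1\ge\lambda+2s$, apply Lemma \ref{app} in $B_{2s}(y)$ and in its mirror image. Otherwise apply it in $B_{6s}(y^0)$, where $y^0$ is the projection of $y$ on $\{x_1=\lambda\}$. In either ball we obtain a function $\hat w$ with
$$\M^-(D^2\hat w)\le0\le\M^+(D^2\hat w),\qquad|w_\lambda-\hat w|\le\eta:=Cs^\kappa\Sigma.$$
In particular $\hat w+\eta\ge0$ in $\{x_1\ge\lambda\}$. In the first case the Harnack inequality concludes the proof.

In the second case $\hat w$ is odd with respect to the hyperplane, and a Harnack chain gives
$$|\hat w(z)|\le C_\delta\Big(\frac s{|z_1-\lambda|}\Big)^{K_0}\big(w_\lambda(x)+\eta\big)\qquad\mbox{in }B_{5s}(y^0),$$
with $K_0$ universal. This bounds the $L^p$ average of $|\hat w|$ for $p=1/(2K_0)$. The local maximum principle \cite[Theorem 4.8]{CC}, valid for all $p>0$, then bounds $|\hat w|$ in $B_{3s}(y^0)\supset B_s(y)$. \hfill$\Box$

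\bigskip
\noindent{\em Proof of Lemma \ref{nondeg}.}
Let $k=\lambda e_1$, $W(r)=\sup_{\overline B_r(k)}|w_\lambda|$ and $\widetilde S(r)=\sup_{\overline B_r(k)}|u|$. We first prove that, for small $r\ge\lambda$,
\begin{equation}\label{tilt}
\widetilde S(r)\le C\lambda^{-1/2}W(r).
\end{equation}
Fix a unit vector $\tau\perp e_1$, and put $e(\phi)=e_1\cos\phi+\tau\sin\phi$ and $b(\phi)=u(k+re(\phi))$. The hyperplane through $k$ with normal $e(\theta)$ misses $B_R(-Re_1)$ when $(R+\lambda)\cos\theta\ge R$, in particular when $|\theta|\le c_0\sqrt\lambda$. Let $\phi,\phi'\in[-\pi/2,\pi/2]$ with $|\phi-\phi'|\le2c_0\sqrt\lambda$. The hypothesis, used with $\theta=(\phi-\phi')/2$, gives
$$b(\phi)\le b(\pi-\phi')\le b(\phi')+W(r).$$
After $O(\lambda^{-1/2})$ such steps, and one more reflection if $|\phi|>\pi/2$, we obtain $|b(\phi)-b(0)|\le C\lambda^{-1/2}W(r)$ for all $\phi$. Since $b(0)$ does not depend on $\tau$, (\ref{tilt}) follows from (\ref{osc}). In particular $W(r)>0$.

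Next let $0<s\le r/2$ and $y\in\overline B_r(k)$ with $y_1\ge\lambda$. Take the point of $\overline B_{r-2s}(k)$ nearest to $y$ and translate it by $se_1$. The resulting point lies in $\overline B_{r-s}(k)\cap B_{4s}(y)\cap\{x_1\ge\lambda+s\}$. Lemma \ref{har} in $B_{4s}(y)$ therefore gives
\begin{equation}\label{step}
W(r)\le C_0\big(W(r-s)+s^\kappa\widetilde S(r+56s)\big).
\end{equation}
Fix $K$ with $C_0(112/113)^K\le1/4$. We claim that, for $\lambda$ small,
\begin{equation}\label{doub}
W(2r)\le2^KW(r)\qquad\mbox{for }\lambda\le r\le8\Lambda\lambda.
\end{equation}
Let $\bar r$ maximize $t\mapsto(4r-t)^KW(t)$ on $[0,4r]$. Suppose that $\bar r\ge r$, and take $s=(4r-\bar r)/112$. Maximality gives $W(\bar r-s)\le(112/113)^KW(\bar r)$ and $W(\bar r+56s)\le2^KW(\bar r)$. By (\ref{step}) and (\ref{tilt}),
$$W(\bar r)\le\Big(\frac14+C\,2^K\Lambda^\kappa\lambda^{\kappa-1/2}\Big)W(\bar r),$$
which is false for $\lambda$ small. So $\bar r<r$, and $(2r)^KW(2r)\le(4r)^KW(r)$. This is (\ref{doub}).

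Finally, Lemma \ref{har} in $B_{\Lambda\lambda}(k)$, followed by (\ref{tilt}) and (\ref{doub}), gives
$$W(\Lambda\lambda)\le Cw_\lambda(x)+C\lambda^\kappa\widetilde S(14\Lambda\lambda)\le Cw_\lambda(x)+C\lambda^{\kappa-1/2}W(\Lambda\lambda).$$
For $\lambda$ small the last term is absorbed by the left hand side. Since $S((\Lambda-1)\lambda)\le\widetilde S(\Lambda\lambda)$, one more use of (\ref{tilt}) completes the proof. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{BBLL} S. Baasandorj, S.-S. Byun, K.-A. Lee, S.-C. Lee, \emph{Global regularity results for a class of singular/degenerate fully nonlinear elliptic equations}, arXiv:2209.15232.
\bibitem{BB} G. Barles, J. Busca, \emph{Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term}, Comm. Partial Differential Equations 26 (2001).
\bibitem{BD10} I. Birindelli, F. Demengel, \emph{Regularity and uniqueness of the first eigenfunction for singular fully nonlinear operators}, J. Differential Equations 249 (2010).
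\bibitem{BD} I. Birindelli, F. Demengel, \emph{Overdetermined problems for fully non linear operators}, arXiv:1105.5603.
\bibitem{BD14} I. Birindelli, F. Demengel, \emph{$\C^{1,\beta}$ regularity for Dirichlet problems associated to fully nonlinear degenerate elliptic equations}, ESAIM Control Optim. Calc. Var. 20 (2014).
\bibitem{BDW} I. Birindelli, F. Demengel, J. Wigniolle, \emph{A strict maximum principle for singular fully nonlinear operators}, Lecture Notes of Seminario Interdisciplinare di Matematica 3 (2004).
\bibitem{Br} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. 110 (2000).
\bibitem{Br2} F. Brock, \emph{Symmetry for a general class of overdetermined elliptic problems}, arXiv:1512.05126.
\bibitem{Ca} L. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I}, Rev. Mat. Iberoamericana 3 (1987).
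\bibitem{CC} L. Caffarelli, X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, AMS Colloquium Publications 43, 1995.
\bibitem{CIL} M. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).
\bibitem{DS} F. Da Lio, B. Sirakov, \emph{Symmetry results for viscosity solutions of fully nonlinear uniformly elliptic equations}, J. Eur. Math. Soc. 9 (2007).
\bibitem{DP} L. Damascelli, F. Pacella, \emph{Monotonicity and symmetry of solutions of $p$-Laplace equations, $1<p<2$, via the moving plane method}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 26 (1998).
\bibitem{DP2} L. Damascelli, F. Pacella, \emph{Monotonicity and symmetry results for $p$-Laplace equations and applications}, Adv. Differential Equations 5 (2000).
\bibitem{DFM} J. Dolbeault, P. Felmer, R. Monneau, \emph{Symmetry and non-uniformly elliptic operators}, Differential Integral Equations 18 (2005).
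\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979).
\bibitem{IS} C. Imbert, L. Silvestre, \emph{$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations}, Adv. Math. 233 (2013).
\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971).
\bibitem{SS} L. Silvestre, B. Sirakov, \emph{Overdetermined problems for fully nonlinear elliptic equations}, Calc. Var. Partial Differential Equations 54 (2015).
\bibitem{Si} B. Sirakov, \emph{Overdetermined problems for nonsmooth fully nonlinear elliptic equations}, arXiv:2612.35799.
\end{thebibliography}

\end{document}
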